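\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\diver}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{\mathrm d}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\begin{document}

\title[The Aronson-B\'enilan estimate for general pressure laws]
{A Short Proof of the Aronson-B\'enilan Estimate\\ for General Pressure Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aronson and B\'enilan bounded from below the Laplacian of the pressure in the porous medium equation. Bevilacqua, Perthame and Schmidtchen extended this bound to general pressure laws, with and without growth. We give a shorter proof of their theorem. When the Laplacian of the pressure is multiplied by $n^2p'(n)$, where $n$ is the density, the drift and the gradient terms due to the pressure law cancel from its equation. The estimate then follows from completing a square and the linear maximum principle.
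\end{abstract}

\maketitle

\section{Introduction}

A density, $n(t,x)$, which is transported down the gradient of its own pressure, $p=p(n)$, solves
\begin{equation}\label{eq:pme}
    \partial_t n=\diver(n\nabla p), \qquad t>0,\quad x\in\R^N.
\end{equation}
For $p=n^\gamma$ this is the porous medium equation. In 1979, Aronson and B\'enilan \cite{AB79} showed that its solutions satisfy
\begin{equation}\label{eq:AB}
    \Delta p\geq-\frac{1}{(\gamma+2/N)\,t},
\end{equation}
whatever the initial data. Much of the regularity theory rests on this inequality, \emph{cf.} \cite{CF79,Vaz07}. In 1982, Crandall and Pierre \cite{CP82} went beyond powers. For the filtration equation, $\partial_t n=\Delta\phi(n)$, they obtained $\partial_t\phi(n)\geq-C(\phi(n)+a)/t$ under a structural condition on $\phi$.

More recently, Bevilacqua, Perthame and Schmidtchen \cite{BPS} studied weighted versions of Eq.~\eqref{eq:AB} in $L^1$, $L^2$ and $L^\infty$. Their main result is the pointwise bound for general pressure laws, \cite[Theorem 3.2]{BPS}, which they extend to equations with growth in \cite[Theorem 3.5]{BPS}. We reprove both statements here.

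\subsection{Tissue Growth and General Pressure Laws}
In models of living tissue, Eq.~\eqref{eq:pme} carries a source term,
\begin{equation}\label{eq:model}
    \partial_t n=\diver(n\nabla p)+nG(p), \qquad G'\leq0,
\end{equation}
and estimates like Eq.~\eqref{eq:AB} are used to pass to the Hele-Shaw limit, \emph{cf.} \cite{PQV14}. The pressure law maps $[0,n_M]$ onto $[0,p_M]$, with $p(0)=0$ and $p'(n)>0$ for $n>0$. Multiplying Eq.~\eqref{eq:model} by $p'(n)$ gives
\begin{equation}\label{eq:p}
    \partial_t p=|\nabla p|^2+qw, \qquad\text{where}\quad q(p):=np'(n), \quad w:=\Delta p+G(p).
\end{equation}
We take $q$ and $G$ in $C^1([0,p_M])\cap C^2((0,p_M])$, and from now on a prime denotes a derivative in $p$. The standard examples are the Power-law, for which $q=\gamma p$, and the DHV law $p=\varepsilon n/(1-n)$ of \cite{DHV20}, for which $q=p+p^2/\varepsilon$.

As in \cite{BPS}, the estimates are a priori ones. By a \emph{solution} we mean a classical solution on $[0,T]\times\R^N$, regular enough for the differentiations below, with $0<n\leq n_M$ and $\Delta p$ bounded. None of the constants depends on the solution, and Remark~\ref{rem:weak} carries the estimates over to limits with a free boundary.

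\subsection{Earlier Proofs}
In \cite{BPS}, the authors compute the evolution of $h(p)w$ for an unknown weight $h$. The result contains a drift and a term in $|\nabla p|^2w$, whose sign is controlled through a second-order differential inequality for $h$. In one of their two cases, $h$ is then defined by a singular differential equation and bounded by a separate contradiction argument. A nonlinear comparison with $-C/t$ ends the proof. The idea of an auxiliary function of the pressure goes back to \cite{CP82}, for whose method we rely on the account in \cite[Section 1]{BPS}.

A parallel line of work on manifolds starts with Yau \cite{Yau94}. There, Hao and Wang \cite{HW26} apply the operator $\partial_t-q\Delta$, which we also use, to combinations of $|\nabla p|^2$ and $\partial_tp$. Their identities retain the drift and the gradient term. In \cite[Theorem 1.3]{WH26} they obtain an unweighted bound, also for $p$-Laplacian diffusions, by assuming that $q'$ is non-increasing, which gives the gradient term a sign.

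Our proof is modelled instead on the heat equation. For its positive solutions the classical identity
\begin{equation}\label{eq:heat}
    (\partial_t-\Delta)(n\Delta\log n)=2n|D^2\log n|^2
\end{equation}
underlies the semigroup proof by Bakry and Ledoux \cite{BL06} of the Li-Yau inequality \cite{LY86}. We borrow the use of a squared time factor from the later versions of that proof, \emph{cf.} \cite{BG11} and \cite[Section 2.7]{Bau18}. We add two observations. First, Eq.~\eqref{eq:heat} has an exact analogue for every pressure law. Second, both sets of assumptions in \cite[Theorem 3.2]{BPS} simply provide a concave majorant of one and the same function.

\subsection{Plan of the paper}
Section~\ref{sec:G0} contains the theorem without growth and its proof. In Section~\ref{sec:G} we include the growth term. Section~\ref{sec:conclusions} compares the argument with the original one.

\section{$L^\infty$-type Estimate}

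We set
\[
    \cL:=\partial_t-q\Delta, \qquad Y:=nqw, \qquad u:=\int_0^p n\,\dd p .
\]
Thus $u=\phi(n)$ is the nonlinearity of the filtration equation. Each of $n$, $p$, $u$ is an increasing function of the others, and
\begin{equation}\label{eq:du}
    \dd u=n\,\dd p=q\,\dd n.
\end{equation}
In particular, Eq.~\eqref{eq:model} reads $\partial_tn=\Delta u+nG=\diver(q\nabla n)+nG$, whence
\begin{equation}\label{eq:Lu}
    \cL u=nqG, \qquad\text{and}\qquad \cL n=\nabla q\cdot\nabla n+nG.
\end{equation}

Our only tool is the weak maximum principle: \emph{if $c$ is bounded, $Z$ is bounded from below, $Z(0,\cdot)=0$ and $(\cL-c)Z\geq0$, then $Z\geq0$.} To recall why, take $\eta>0$ and $\lambda>\sup c+2N\sup q$. The function $V=e^{-\lambda t}Z+\eta(1+|x|^2)$ is positive at $t=0$ and for large $|x|$. It satisfies $(\cL+\lambda-c)V>0$, which is impossible at a negative minimum. Hence $V\geq0$, and we let $\eta\to0$.

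\subsection{$L^\infty$-estimates when $G\equiv0$}\label{sec:G0}

Let $m$ and $M$ be the minimum and the maximum of $q'$ on $[0,p_M]$.

\begin{theorem}[Case $G\equiv0$]\label{th:G0}
Let $n$ be a solution of Eq.~\eqref{eq:pme}.
\begin{enumerate}
\item[1.] If $(q/p)'\geq0$ and $\alpha:=\inf_{0<p\leq p_M}pq'/q>0$, then
\[
    \frac qp\,\Delta p\geq-\frac1{\alpha t}.
\]
\item[2.] If $m>-1$ and $\alpha:=\dfrac{m+2/N}{1+M}>0$, then
\[
    (1+m)\,\Delta p\geq-\frac1{\alpha t}.
\]
\end{enumerate}
\end{theorem}

Part 1 is exactly the first statement of \cite[Theorem 3.2]{BPS}. The second statement there has, in place of $\alpha$, the constant
\[
    \widetilde\alpha_0=\frac{m}{1+M}+\frac2N\,\frac{1+q'(0)}{(1+M)^2}.
\]
Since $q'(0)\leq M$, we have $\widetilde\alpha_0\leq\alpha$, so Part 2 implies it. For the Power-law, Part 2 is Eq.~\eqref{eq:AB}. For the DHV law, Part 1 gives $(p+\varepsilon)\Delta p\geq-\varepsilon/t$.

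We begin with the analogue of Eq.~\eqref{eq:heat}.

\begin{lemma}\label{lem:identity}
For $G\equiv0$ and any pressure law,
\begin{equation}\label{eq:identity}
    \cL Y=nq\left(2|D^2p|^2+q'w^2\right).
\end{equation}
\end{lemma}

\begin{proof}
The Laplacian of Eq.~\eqref{eq:p} is
\begin{equation}\label{eq:w}
    \partial_tw-\Delta(qw)=2\nabla p\cdot\nabla w+2|D^2p|^2 .
\end{equation}
By the product rule, $\cL Y=n\,\cL(qw)+qw\,\cL n-2q\nabla n\cdot\nabla(qw)$. In the first term we write $\cL(qw)=q'w\,\partial_tp+q\,(\partial_tw-\Delta(qw))$ and insert Eqs.~\eqref{eq:p} and \eqref{eq:w}. In the other two we use Eq.~\eqref{eq:Lu} and $q\nabla n=n\nabla p$. This gives
\begin{align*}
    n\,\cL(qw)&=nq'|\nabla p|^2w+2nq\nabla p\cdot\nabla w+nq\left(2|D^2p|^2+q'w^2\right),\\
    qw\,\cL n&=nq'|\nabla p|^2w,\\
    -2q\nabla n\cdot\nabla(qw)&=-2nq'|\nabla p|^2w-2nq\nabla p\cdot\nabla w.
\end{align*}
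The sum of the three lines is Eq.~\eqref{eq:identity}.
\end{proof}

\begin{lemma}\label{lem:concave}
Let $G\equiv0$, and let $\Phi$ be a positive, concave, $C^2$ function of $u$ such that
\begin{equation}\label{eq:majorant}
    \left(q'+\frac2N\right)\Phi\geq nq \qquad\text{for } 0<n\leq n_M.
\end{equation}
Then $nq\,\Delta p\geq-\Phi/t$.
\end{lemma}

\begin{proof}
Since $|D^2p|^2\geq w^2/N$, Eqs.~\eqref{eq:identity} and \eqref{eq:majorant} give $\cL Y\geq Y^2/\Phi$. Since $\cL u=0$, we also have $\cL\Phi=-q\,\Phi_{uu}|\nabla u|^2\geq0$. Therefore
\[
    \cL\left(t^2Y+t\Phi\right)\geq\frac{t^2Y^2}{\Phi}+2tY+\Phi=\frac{(tY+\Phi)^2}{\Phi}\geq0,
\]
and the maximum principle yields $t^2Y+t\Phi\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:G0}]
By Eq.~\eqref{eq:du},
\begin{equation}\label{eq:slopes}
    \frac{\dd(np)}{\dd u}=1+\frac pq, \qquad\text{and}\qquad \frac{\dd(nq)}{\dd u}=1+q'.
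\end{equation}

1. Take $\Phi=np/\alpha$. It is concave in $u$ because $p/q$ is non-increasing, and Eq.~\eqref{eq:majorant} holds because $pq'\geq\alpha q$. Lemma~\ref{lem:concave} gives $nq\,\Delta p\geq-np/(\alpha t)$.

2. Take $\Phi=u/\alpha$. Both $nq$ and $u$ vanish at $n=0$, so Eq.~\eqref{eq:slopes} gives
\[
    (1+m)\,u\leq nq\leq(1+M)\,u.
\]
The upper bound implies Eq.~\eqref{eq:majorant}. Lemma~\ref{lem:concave} and the lower bound then give
\[
    \Delta p\geq-\frac{u}{nq}\,\frac1{\alpha t}\geq-\frac1{(1+m)\,\alpha t}.\qedhere
\]
\end{proof}

\begin{remark}[Other majorants]
Since $\partial_tu=Y+n|\nabla p|^2\geq Y$, an affine majorant $\Phi=C(u+a)$ gives the Crandall-Pierre estimate $\partial_tu\geq-C(u+a)/t$. If $q'$ is non-increasing and $m+2/N>0$, then $\Phi=nq/(m+2/N)$ is concave by Eq.~\eqref{eq:slopes}. This gives $\Delta p\geq-1/((m+2/N)t)$, the counterpart for Eq.~\eqref{eq:pme} of \cite[Theorem 1.3]{WH26}.
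\end{remark}

\subsection{$L^\infty$-estimates when $G\neq0$}\label{sec:G}

The same two functions $\Phi$ work in the presence of growth. Only the time factor changes.

\begin{theorem}[Case $G'\leq0$]\label{th:G}
Let $n$ be a solution of Eq.~\eqref{eq:model}. Under the assumptions on $q$ of Part 1, respectively Part 2, of Theorem~\ref{th:G0}, set $h=q/p$, respectively $h=nq/u$. Let $\delta\in\R$ satisfy
\begin{equation}\label{eq:delta}
    G'q-\left(\frac4N+q'\right)G+\frac{qh'}{h}\,G\leq\delta \qquad\text{on }(0,p_M].
\end{equation}
Then
\[
    \frac qp\,(\Delta p+G)\geq-\frac{\theta(t)}{\alpha}, \qquad\text{respectively}\qquad (1+m)(\Delta p+G)\geq-\frac{\theta(t)}{\alpha},
\]
where $\theta(t)=\delta e^{\delta t}/(e^{\delta t}-1)$, read as $1/t$ if $\delta=0$.
\end{theorem}

This contains \cite[Theorem 3.5]{BPS}, with the same $\delta$. Indeed, our weights agree with theirs up to constant factors, which do not affect Eq.~\eqref{eq:delta}. In the second case they define the weight by $(q/h)'+1/h=1+q'(0)$ and $h(0)=1$. As $(u/n)'=1-u/(nq)$, the solution is $nq/((1+q'(0))u)$.

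\begin{proof}
Now $w=\Delta p+G$, and the right-hand side of Eq.~\eqref{eq:w} gains the term
\[
    \partial_tG-2\nabla p\cdot\nabla G=G'\left(qw-|\nabla p|^2\right),
\]
while $\cL n$ gains the term $nG$. The three lines in the proof of Lemma~\ref{lem:identity} therefore add up to
\[
    \cL Y=nq\left(2|D^2p|^2+q'w^2-G'|\nabla p|^2\right)+(G'q+G)\,Y.
\]
Take $\Phi=nq/(\alpha h)$, which in each case is the function used for Theorem~\ref{th:G0}. From $G'\leq0$, Eq.~\eqref{eq:majorant} and $N|D^2p|^2\geq(w-G)^2\geq w^2-2Gw$, we obtain
\[
    (\cL-c)Y\geq\frac{Y^2}{\Phi}, \qquad\text{where}\quad c:=G'q+\left(1-\frac4N\right)G
\]
is bounded. By Eqs.~\eqref{eq:du} and \eqref{eq:slopes}, $nq\,\Phi_u/\Phi=1+q'-qh'/h$. Hence concavity, together with Eqs.~\eqref{eq:Lu} and \eqref{eq:delta}, gives
\[
    (\cL-c)\Phi\geq nqG\,\Phi_u-c\,\Phi\geq-\delta\,\Phi.
\]
Let $s(t)=\int_0^te^{\delta\tau}\,\dd\tau$, so that $\ddot s=\delta\dot s$ and $\dot s/s=\theta$. Then
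\[
    (\cL-c)\left(s^2Y+s\dot s\,\Phi\right)\geq\frac{s^2Y^2}{\Phi}+2s\dot s\,Y+\dot s^2\,\Phi=\frac{(sY+\dot s\,\Phi)^2}{\Phi}\geq0.
\]
The maximum principle yields $Y\geq-\theta\Phi$, that is, $w\geq-\theta/(\alpha h)$. This is the first claim, and the second follows from $nq/u\geq1+m$.
\end{proof}

\begin{remark}[Free boundaries]\label{rem:weak}
Weak solutions are usually constructed as limits of positive classical ones, \emph{cf.} \cite{Vaz07}. Both theorems hold in the sense of distributions on $\{t>0\}$ for any almost everywhere limit of solutions. For the second estimate this is dominated convergence. The same applies to the first, written as $\Delta p+G\geq-\theta p/(\alpha q)$, when $q'(0)>0$, because $p/q$ is then continuous on $[0,p_M]$. In general, Eq.~\eqref{eq:p} turns the first estimate into $|\nabla p|^2\leq\partial_tp+\theta p/\alpha$. This bounds $\nabla p$ in $L^2_{\mathrm{loc}}$ and passes to the limit by weak lower semicontinuity.
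\end{remark}

\section{Conclusions}\label{sec:conclusions}

The pointwise theorem of \cite{BPS} follows from the identity \eqref{eq:identity} and a perfect square. The computation with an unknown weight is replaced by one application of the product rule, with the same multiplier $nq$ for all pressure laws. The differential inequality for the weight becomes concavity in $u$. The singular differential equation, and the lemma bounding its solution, are replaced by $\dd(nq)=(1+q')\,\dd u$. Finally, the nonlinear comparison with a barrier that blows up at $t=0$ gives way to the linear maximum principle for an operator without drift.

The integral estimates in $L^1$ and $L^2$ of \cite{BPS} are independent of the pointwise theorem, and we have not revisited them.

\end{document}
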